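\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cxx}{(\underline{CX},\underline{X})}

\begin{document}

\title[Polyhedral products for shifted complexes]{A short proof of the decomposition of the polyhedral product for shifted complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P15, Secondary 13F55, 05E45.}
\keywords{Polyhedral product, moment-angle complex, shifted complex, homotopy type}

\begin{abstract}
For a shifted complex $K$ and pointed $CW$-complexes $X_{1},\ldots,X_{n}$, the polyhedral product of the pairs $(CX_{i},X_{i})$ splits as the wedge predicted by Bahri, Bendersky, Cohen and Gitler. We give a short, elementary proof of this theorem of Grbi\'c--Theriault and Iriye--Kishimoto. The point is that the polyhedral product for the link of the last vertex can be contracted, one coordinate at a time, inside the polyhedral product for the deletion of that vertex.
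\end{abstract}

\maketitle

\section{Introduction}

A polyhedral product is a union of coordinate products, assembled according to the faces of a simplicial complex. Those built from cones include the moment-angle complexes of toric topology and, up to homotopy, the complements of coordinate subspace arrangements. Shifted complexes form one of the basic families for which their homotopy types are known. The purpose of this paper is to derive these homotopy types directly from the definitions.

Let $K$ be a simplicial complex on the index set $[n]=\{1,\ldots,n\}$, and let $X_{1},\ldots,X_{n}$ be pointed $CW$-complexes. For $\sigma\subseteq[n]$, put
\[\cxx^{\sigma}=\{(x_{1},\ldots,x_{n})\in CX_{1}\times\cdots\times CX_{n}\mid x_{i}\in X_{i}\text{ for }i\notin\sigma\}.\]
The \emph{polyhedral product} $\cxx^{K}$ is the union of these spaces over all $\sigma\in K$. For a nonempty set $I\subseteq[n]$, write $K_{I}=\{\sigma\in K\mid\sigma\subseteq I\}$ and $\widehat{X}^{I}=\bigwedge_{i\in I}X_{i}$. We call $K$ \emph{shifted} if its vertices can be numbered so that
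\[\sigma\in K,\quad j\in\sigma,\quad i<j\qquad\Longrightarrow\qquad(\sigma-\{j\})\cup\{i\}\in K,\]
and we always use such a numbering.

Porter~\cite{P} decomposed $\cxx^{K}$ as a wedge when $K$ is a skeleton of a simplex and the $X_{i}$ are loop spaces. Grbi\'c and Theriault~\cite{GT1} extended this to shifted complexes. Bahri, Bendersky, Cohen and Gitler~\cite{BBCG} then showed that the equivalence below holds for every $K$ after one suspension, and conjectured that the suspension is unnecessary when $K$ is shifted. Their conjecture is the main theorem of Grbi\'c and Theriault~\cite{GT2}, and was proved independently by Iriye and Kishimoto~\cite{IK1}.

\begin{theorem}\label{main}
Let $K$ be a shifted complex with vertex set $[n]$, and let $X_{1},\ldots,X_{n}$ be pointed $CW$-complexes, not necessarily connected. Then
\[\cxx^{K}\simeq\bigvee_{I\notin K}\vert K_{I}\vert\ast\widehat{X}^{I}.\]
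\end{theorem}

The argument in~\cite{GT2} builds $K$ from the star of the \emph{first} vertex by adjoining faces. Each new face cancels some wedge summands, and the summands which survive have to be identified. This step is delicate; see the objection raised in the introduction to~\cite{IK3}. Later proofs apply to larger families of complexes. Gruji\'c and Welker~\cite{GW} treat the case where the $X_{i}$ are spheres of one dimension by discrete Morse theory, matching cells one coordinate at a time. For connected $X_{i}$, Iriye and Kishimoto~\cite{IK2} use Alexander duality and the naturality of the suspended decomposition to construct a homology equivalence. In~\cite{IK3} they handle arbitrary $X_{i}$ by developing the theory of the fat wedge filtration.

We remove the \emph{last} vertex, and then nothing cancels. If $\sigma$ is in the link of $n$, the shifted condition says that $\sigma\cup\{i\}$ is a face of $K$ for every $i<n$. This leaves exactly enough room to contract the coordinates in turn (Lemma~\ref{null}). The usual link and deletion pushout therefore splits (Lemma~\ref{split}), and the two sides of Theorem~\ref{main} are seen to obey the same recursion. The induction carries only the homotopy types of spaces, so no compatibility between equivalences has to be checked. We use no homology, and no earlier result on polyhedral products, not even the suspended decomposition. The only outside input is the three textbook facts listed in Section~\ref{sec:pushout}.

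Products have the compactly generated topology, and $CX$ is based at the basepoint of $X$. Cones may be reduced or unreduced, as we need only that $CX$ contracts to its basepoint by a pointed homotopy and that $CX/X\simeq\Sigma X$. Every simplicial complex contains the empty face. In Theorem~\ref{main}, each $\{i\}$ is a face of $K$, as usual. Links need not have this property, so from here on a complex on $[n]$ may have \emph{ghost vertices}, meaning indices $i$ with $\{i\}\notin K$. The definitions above apply unchanged. We abbreviate $\cxx^{K}$ to $Z(K)$.

\section{A condition for an inclusion to be null homotopic}
\label{sec:null}

This section contains the observation on which the proof rests.

\begin{lemma}\label{null}
Let $L\subseteq R$ be simplicial complexes on $[m]$ such that $\sigma\cup\{i\}\in R$ for all $\sigma\in L$ and $i\in[m]$. Then the inclusion $Z(L)\longrightarrow Z(R)$ is null homotopic, by a pointed homotopy.
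\end{lemma}

\begin{proof}
For each $i$, choose a pointed homotopy $h_{i}\colon CX_{i}\times[0,1]\longrightarrow CX_{i}$ from the identity to the constant map. For $x\in Z(L)$, define
\[H_{i}(x,t)=(\ast,\ldots,\ast,h_{i}(x_{i},t),x_{i+1},\ldots,x_{m}).\]
Suppose that $x\in\cxx^{\sigma}$ with $\sigma\in L$. If $j\notin\sigma\cup\{i\}$, then the $j$-th coordinate of $H_{i}(x,t)$ is $\ast$ or $x_{j}$, and both lie in $X_{j}$. Hence
\[H_{i}(x,t)\in\cxx^{\sigma\cup\{i\}}\subseteq Z(R).\]
Now $H_{1}$ starts at the inclusion, $H_{i}$ ends where $H_{i+1}$ starts, and $H_{m}$ ends at the constant map. Their concatenation is the required homotopy.
\end{proof}

\begin{remark}
The case $L=\{\emptyset\}$ is \cite[Lemma~3.3 and Corollary~3.5]{GT2}, and the idea of contracting the coordinates successively appears there. Lemma~\ref{null} also has an algebraic counterpart. For the Stanley--Reisner ideals, its hypothesis reads $\partial^{\ast}(I_{R})\subseteq I_{L}$, which is the criterion of Nguyen and Vu~\cite{NV} for $I_{R}\longrightarrow I_{L}$ to induce zero on Tor with coefficients in the ground field.
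\end{remark}

\section{The homotopy type of a pushout}
\label{sec:pushout}

In this section we turn a null homotopy into a wedge decomposition. The right half-smash of pointed spaces $A$ and $X$ is
\[A\rtimes X=(A\times X)/(\ast\times X)=A\wedge X_{+}.\]
We use the following standard facts about $CW$-complexes.
\begin{enumerate}
\item[(F1)] Collapsing a contractible subcomplex is a homotopy equivalence \cite[Proposition~0.17]{H}.
\item[(F2)] If $(Y,A)$ is a $CW$-pair and $f\colon A\longrightarrow B$ is null homotopic, then $B\cup_{f}Y\simeq B\vee(Y/A)$. This is a case of the homotopy invariance of attaching maps \cite[Proposition~0.18]{H}.
\item[(F3)] There are homotopy equivalences
\[\Sigma(A\times X)\simeq\Sigma A\vee(\Sigma A\wedge X)\vee\Sigma X,\qquad(\Sigma A)\rtimes X\simeq\Sigma A\vee(\Sigma A\wedge X).\]
The first is \cite[Proposition~4I.1]{H}. The second is obtained by smashing $A$ with $\Sigma(X_{+})\simeq S^{1}\vee\Sigma X$.
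\end{enumerate}

The next lemma is known: see \cite[Section~3]{GT1}. We prove it by collapsing a cone, a device also used in \cite[Section~3]{IK2}.

\begin{lemma}\label{split}
Let $(B,A)$ be a pointed $CW$-pair whose inclusion $j\colon A\longrightarrow B$ has a pointed null homotopy. For any pointed $CW$-complex $X$, the subspace $Q=(B\times X)\cup(A\times CX)$ of $B\times CX$ satisfies
\[Q\simeq(B\rtimes X)\vee(\Sigma A\wedge X).\]
\end{lemma}

\begin{proof}
By (F1), we may collapse $\ast\times CX$. The quotient is obtained by attaching $A\rtimes CX$ to $B\rtimes X$ along $j\rtimes 1\colon A\rtimes X\longrightarrow B\rtimes X$. This map is the smash product of $j$ with the identity of $X_{+}$, so it is null homotopic. By (F2), $Q$ is homotopy equivalent to the wedge of $B\rtimes X$ and
\[(A\rtimes CX)/(A\rtimes X)=A\wedge(CX/X)\simeq\Sigma A\wedge X.\qedhere\]
\end{proof}

\section{The decomposition for shifted complexes}
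\label{sec:shifted}

We now prove Theorem~\ref{main}, first writing its right side in a form which allows ghost vertices. Let $SY$ be the unreduced suspension of $Y$, based at a pole, with $S\emptyset=S^{0}$. For a complex $K$ on $[n]$, put
\[W(K)=\bigvee_{\emptyset\neq I\subseteq[n]}S\vert K_{I}\vert\wedge\widehat{X}^{I}.\]
Suppose that $K$ has no ghost vertices. Then each $\vert K_{I}\vert$ is nonempty, so the summand indexed by $I$ is homotopy equivalent to $\Sigma\vert K_{I}\vert\wedge\widehat{X}^{I}\simeq\vert K_{I}\vert\ast\widehat{X}^{I}$. It is contractible if $I\in K$, since $K_{I}$ is then a simplex. Thus in this case $W(K)$ has the homotopy type of a suspension, and is equivalent to the wedge in Theorem~\ref{main}.

Let $K$ be a shifted complex on $[n]$, where $n\geq 1$. The \emph{deletion} of $n$ and, when $\{n\}\in K$, the \emph{link} of $n$ are the complexes on $[n-1]$ given by
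\[R=\{\sigma\subseteq[n-1]\mid\sigma\in K\},\qquad L=\{\sigma\subseteq[n-1]\mid\sigma\cup\{n\}\in K\}.\]
Both are shifted, since lowering a vertex other than $n$ does not affect whether a face contains $n$. Lowering $n$ itself shows that
\begin{equation}\label{key}
\sigma\cup\{i\}\in R\qquad\text{for all }\sigma\in L\text{ and }i\in[n-1].
\end{equation}
In particular, taking $\sigma=\emptyset$, if $\{n\}\in K$ then $K$ and $R$ have no ghost vertices.

\begin{lemma}\label{recursion}
With this notation,
\[W(K)\simeq W(R)\vee(W(R)\wedge X_{n})\vee
\begin{cases}X_{n}&\text{if }\{n\}\notin K,\\ \Sigma W(L)\wedge X_{n}&\text{if }\{n\}\in K.\end{cases}\]
\end{lemma}

\begin{proof}
The summands of $W(K)$ are indexed by $\{n\}$ and by the sets $I$ and $I\cup\{n\}$, where $\emptyset\neq I\subseteq[n-1]$. The sets $I$ contribute $W(R)$.

If $\{n\}\notin K$, then $\{n\}$ contributes $S^{0}\wedge X_{n}=X_{n}$. Also $K_{I\cup\{n\}}=R_{I}$, so the sets $I\cup\{n\}$ contribute $W(R)\wedge X_{n}$.

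If $\{n\}\in K$, then the summand for $\{n\}$ is contractible, and $\vert K_{I\cup\{n\}}\vert$ is obtained from $\vert R_{I}\vert$ by attaching a cone on $\vert L_{I}\vert$. Pick $i\in I$. By~\eqref{key}, the straight-line homotopy to the vertex $i$ contracts $\vert L_{I}\vert$ inside $\vert R_{I}\vert$. So (F2) gives
\[\vert K_{I\cup\{n\}}\vert\simeq\vert R_{I}\vert\vee S\vert L_{I}\vert.\]
(If $\vert L_{I}\vert$ is empty, both sides are $\vert R_{I}\vert$ with a disjoint point.) Suspend this equivalence, smash with $\widehat{X}^{I}\wedge X_{n}$, and take the wedge over $I$. The sets $I\cup\{n\}$ therefore contribute $(W(R)\wedge X_{n})\vee(\Sigma W(L)\wedge X_{n})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We show by induction on $n$ that, for every shifted complex $K$ on $[n]$:
\begin{enumerate}
\item[(a)] $\Sigma Z(K)\simeq\Sigma W(K)$;
\item[(b)] $Z(K)\simeq W(K)$ if $K$ has no ghost vertices.
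\end{enumerate}
Statement (b) is the theorem. When $n=0$ both spaces are points, so let $n\geq 1$.

If $\{n\}\notin K$, only (a) is at issue. Here $Z(K)=Z(R)\times X_{n}$. By (F3), statement (a) for $R$, and Lemma~\ref{recursion},
\[\Sigma Z(K)\simeq\Sigma Z(R)\vee(\Sigma Z(R)\wedge X_{n})\vee\Sigma X_{n}\simeq\Sigma W(K).\]

If $\{n\}\in K$, then sorting the faces of $K$ by whether they contain $n$ gives
\[Z(K)=(Z(R)\times X_{n})\cup(Z(L)\times CX_{n}).\]
By~\eqref{key} and Lemma~\ref{null}, the inclusion of the subcomplex $Z(L)$ into $Z(R)$ is null homotopic. Hence, by Lemma~\ref{split},
\begin{equation}\label{step}
Z(K)\simeq(Z(R)\rtimes X_{n})\vee(\Sigma Z(L)\wedge X_{n}).
\end{equation}
As $R$ has no ghost vertices, (b) gives $Z(R)\simeq W(R)$, and this has the homotopy type of a suspension. Statement (a) gives $\Sigma Z(L)\simeq\Sigma W(L)$. So by (F3) and Lemma~\ref{recursion},
\[Z(K)\simeq W(R)\vee(W(R)\wedge X_{n})\vee(\Sigma W(L)\wedge X_{n})\simeq W(K).\]
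This proves both (a) and (b) for $K$.
\end{proof}

\section{Examples}
\label{sec:examples}

We close with three illustrations. First, let $K$ be the $k$-skeleton of the simplex on $[n]$, where $0\leq k\leq n-2$. Then $L$ and $R$ are the $(k-1)$-skeleton and the $k$-skeleton of the simplex on $[n-1]$, and~\eqref{key} says that adding a vertex to a face raises its dimension by at most one. If $I$ has $j\geq k+2$ elements, then $\vert K_{I}\vert$ is homotopy equivalent to a wedge of $\binom{j-1}{k+1}$ spheres of dimension $k$. We recover Porter's formula, for arbitrary $X_{i}$:
\[\cxx^{K}\simeq\bigvee_{\substack{I\subseteq[n]\\ \vert I\vert\geq k+2}}\binom{\vert I\vert-1}{k+1}\cdot\Sigma^{k+1}\widehat{X}^{I},\]
where the coefficient is the number of copies of the summand.

Second, \eqref{step} can be used directly for calculation. Let $K$ be the graph on $[4]$ containing every edge except $\{3,4\}$, the example of two triangles with a common edge from~\cite[Section~6]{GT2}. Then $R$ is the boundary of a triangle, while $L$ consists of the points $1$ and $2$, with $3$ as a ghost vertex. By the first example,
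\[Z(R)\simeq\Sigma^{2}\widehat{X}^{\{1,2,3\}},\qquad Z(L)\simeq(\Sigma\widehat{X}^{\{1,2\}})\times X_{3}.\]
One application of~\eqref{step}, followed by (F3), gives
\[\cxx^{K}\simeq\Sigma\widehat{X}^{\{3,4\}}\vee\Sigma^{2}\widehat{X}^{\{1,2,3\}}\vee\Sigma^{2}\widehat{X}^{\{1,2,4\}}\vee 2\cdot\Sigma^{2}\widehat{X}^{\{1,2,3,4\}}.\]

Third, the choice of vertex matters. Let $K$ be the shifted graph on $[3]$ with edges $\{1,2\}$ and $\{1,3\}$. The link and the deletion of the first vertex coincide, so the inclusion between their polyhedral products is the identity map of a space equivalent to $X_{2}\ast X_{3}$. In general this is not null homotopic. For the last vertex, the inclusion is $CX_{1}\times X_{2}\longrightarrow CX_{1}\times CX_{2}$, which is null homotopic as Lemma~\ref{null} predicts.

\begin{thebibliography}{BBCG}

\bibitem[BBCG]{BBCG} A. Bahri, M. Bendersky, F.R. Cohen and S. Gitler, \emph{The polyhedral product functor: a method of decomposition for moment-angle complexes, arrangements and related spaces}, Adv. Math. \textbf{225} (2010), 1634--1668.

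\bibitem[GT1]{GT1} J. Grbi\'c and S. Theriault, \emph{The homotopy type of the complement of a coordinate subspace arrangement}, Topology \textbf{46} (2007), 357--396.

\bibitem[GT2]{GT2} J. Grbi\'c and S. Theriault, \emph{The homotopy type of the polyhedral product for shifted complexes}, Adv. Math. \textbf{245} (2013), 690--715. References in the text are to the 2011 preprint, arXiv:1109.2728.

\bibitem[GW]{GW} V. Gruji\'c and V. Welker, \emph{Discrete Morse theory for moment-angle complexes of pairs $(D^{n},S^{n-1})$}, arXiv:1212.2028.

\bibitem[H]{H} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[IK1]{IK1} K. Iriye and D. Kishimoto, \emph{Decompositions of polyhedral products for shifted complexes}, Adv. Math. \textbf{245} (2013), 716--736.

\bibitem[IK2]{IK2} K. Iriye and D. Kishimoto, \emph{Wedge decomposition of polyhedral products}, arXiv:1304.4722.

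\bibitem[IK3]{IK3} K. Iriye and D. Kishimoto, \emph{Fat wedge filtration and decomposition of polyhedral products}, Kyoto J. Math. \textbf{59} (2019), 1--51. References in the text are to arXiv:1412.4866.

\bibitem[NV]{NV} H.D. Nguyen and T. Vu, \emph{Powers of sums and their homological invariants}, J. Pure Appl. Algebra \textbf{223} (2019), 3081--3111.

\bibitem[P]{P} G.J. Porter, \emph{The homotopy groups of wedges of suspensions}, Amer. J. Math. \textbf{88} (1966), 655--663.

\end{thebibliography}

\end{document}
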